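\documentclass[10pt,twocolumn]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb}
\newcounter{num}
\newcommand{\stmt}[2]{\smallskip\refstepcounter{num}\label{#2}\textbf{#1~\arabic{num}:}}
\newcommand{\pf}{\smallskip\textbf{Proof:} }
\newcommand{\epf}{\hfill$\Box$\smallskip}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}

\begin{document}

\title{Long Nonbinary Codes with Redundancy Coefficient Below $d-3$ for Infinitely Many Distances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $q$-ary codes of fixed distance $d$ and growing length $n$. For every $q$ and every $d$ divisible by $12$, we construct codes with redundancy at most
\[
\left(d-\tfrac{13}{4}\right)\log_q n+O(1).
\]
The codes are linear if $q$ is an odd prime power. The best coefficient previously obtained for general alphabets is $d-3$, due to Yekhanin, which improved the coefficient $d-3+1/(d-2)$ of Yekhanin and Dumer. Both of those results start from BCH codes. Our positions are instead the points of a blown-up del Pezzo surface of degree six.
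\end{abstract}

\section{Introduction}

Write $A(q,n,d)$ for the largest number of words in a $q$-ary code of length $n$ and distance $d$. When $q$ and $d$ are fixed, the growth of this number is measured by the \textit{redundancy coefficient}
\[
c(q,d)=\liminf_{n\to\infty}\frac{n-\log_q A(q,n,d)}{\log_q n}.
\]
The bounds of Hamming and Varshamov give
\begin{equation}
\lfloor (d-1)/2\rfloor\leq c(q,d)\leq d-2. \label{classical}
\end{equation}
For a prime power $q$, extended BCH codes give
\begin{equation}
c(q,d)\leq d-2-\lfloor (d-2)/q\rfloor, \label{BCH}
\end{equation}
which adds nothing to~(\ref{classical}) once $q\geq d-1$. Yekhanin and Dumer~\cite{YD} proved that
\begin{equation}
c(q,d)\leq d-3+1/(d-2) \label{YD_bound}
\end{equation}
for all $q$ and $d\geq3$. Recently Yekhanin~\cite{Y} removed the last term and obtained
\begin{equation}
c(q,d)\leq d-3 \label{Y_bound}
\end{equation}
for all $q$ and $d\geq4$. By~(\ref{classical}), this is the exact value for $d=4$ and $d=5$. We show that there are infinitely many distances at which~(\ref{Y_bound}) is not tight for any alphabet.

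\stmt{Theorem}{Main} For all $q\geq2$ and all $d$ divisible by $12$,
\begin{equation}
c(q,d)\leq d-\frac{13}{4}. \label{New_bound}
\end{equation}
More precisely, for all large $n$ there is a $q$-ary code of length $n$, distance at least $d$, and redundancy at most $(d-13/4)\log_q n+O_{q,d}(1)$. If $q$ is an odd prime power, the code can be taken linear.

\smallskip

For these distances, (\ref{New_bound}) is below~(\ref{Y_bound}) for every $q$, and below the BCH bound~(\ref{BCH}) for $q\geq d/2$.

Section II describes the earlier constructions and the ideas that we borrow. Section III defines the codes and derives Theorem~\ref{Main} from a statement about short linear dependencies, Theorem~\ref{Dependencies}. That statement is proved in Section IV. Section V lists what is left open.

\section{Previous work}

Dumer~\cite{Dumer} constructed linear codes with coefficients $7/3$ for $d=5$ and $3$ for $d=6$. The other early results for $d\leq6$ are surveyed in~\cite{YD}. Liu and Xing~\cite{LX} gave nonlinear codes with coefficient $d-2$ that improve on linear codes at certain finite lengths.

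Bounds~(\ref{YD_bound}) and~(\ref{Y_bound}) have a common starting point, the extended BCH code of distance $d-1$. Its coefficient is $d-3$ in large characteristic. For suitable extension degrees, each of its words of weight $d-1$ is supported on an affine line~\cite{YD}. These words are removed in~\cite{YD} by a norm check, and in~\cite{Y} by confining the locators to a set of Behrend type. Neither method can pass below $d-3$, since both keep all the BCH checks.

We follow the plan of~\cite{YD}, which is to find structure in the shortest dependencies and then exclude them by a check of reduced size. However, we replace the affine line by a surface. Several ingredients are known in other settings.

Surfaces with few divisor classes over the ground field were used to build codes by Zarzar~\cite{Zarzar}. Blache \textit{et al.}~\cite{Blache} used del Pezzo surfaces of Picard rank one, including the surface $Y$ below. Those papers concern evaluation codes, whereas we need the distance of their duals. Bounding a weight by the ranks of two orthogonal spaces of functions is the method of van Lint and Wilson~\cite{vLW}. The principle that a small dependent set on a surface lies on a special curve is familiar from the work of Reider~\cite{Reider}. Our use of duality on a singular curve follows Catanese, Franciosi, Hulek and Reid~\cite{CFHR}. The shortest dependent sets turn out to be self-associated, a classical notion treated in~\cite{EP}. Finally, we use the standard independent set in a Paley graph of square order, namely a nonsquare multiple of the subfield (see~\cite{Blokhuis}).

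To pass between alphabets we use an averaging argument, which is credited to Gevorkyan in~\cite[Lemma 2]{YD}.

\stmt{Lemma}{Alphabet} If $q_1\leq q_2$, then
\[
A(q_1,n,d)/q_1^n\geq A(q_2,n,d)/q_2^n .
\]

\pf Translate an optimal code in $(\mathbb{Z}/q_2\mathbb{Z})^n$ by a uniformly random vector. The expected number of its words in $\{0,\ldots,q_1-1\}^n$ is $A(q_2,n,d)(q_1/q_2)^n$. \epf

\section{Code Construction}

Throughout, $d=12(r+1)$ with an integer $r\geq0$, and $Q>d$ is an odd prime power. A point is called \textit{rational} if it is defined over $F_Q$. The index $j$ is read modulo $6$.

We begin over the algebraic closure of $F_Q$. In $\mathbb{P}^6$ with coordinates $(z:y_0:\cdots:y_5)$, let $Y$ be the closure of the torus
\[
T=\{(1:u:v:v/u:1/u:1/v:u/v)\ :\ uv\neq0\}.
\]
Equivalently, $T$ is given by $z=1$, $y_j\neq0$ and $y_{j-1}y_{j+1}=y_j$. The surface $Y$ is the smooth toric del Pezzo surface of degree six. We use the following standard facts about it~\cite{Fulton}.

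\begin{itemize}
\item The hyperplane $z=0$ cuts out the hexagon $B=B_0+\cdots+B_5$, where $B_j$ is the line on which all coordinates except $y_j,y_{j+1}$ vanish. Moreover, $Y\setminus B=T$, and $-B$ is a canonical divisor.
\item A divisor on $Y$ is determined up to linear equivalence by its intersection numbers with $B_0,\ldots,B_5$.
\item For $b\geq0$, we have $h^0(Y,bB)=3b^2+3b+1$ and $h^1(Y,bB)=0$.
\end{itemize}

We give $\mathbb{P}^6$ the $F_Q$-structure whose rational vectors are
\[
(z,x,x^Q,\ldots,x^{Q^5}),\qquad z\in F_Q,\ x\in F_{Q^6}.
\]
The corresponding Frobenius map is
\[
(z:y_0:\cdots:y_5)\mapsto(z^Q:y_5^Q:y_0^Q:\cdots:y_4^Q).
\]
It preserves $T$, so $Y$ is defined over $F_Q$. It sends $B_j$ to $B_{j+1}$. Since $B_0\cap B_2=\emptyset$, the hexagon has no rational point. The rational points of $T$ correspond to the solutions of $x^{Q^2-Q+1}=1$ in $F_{Q^6}$. Thus $Y$ has exactly $Q^2-Q+1$ rational points.

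Fix a primitive element $\theta$ of $F_{Q^6}$ and put $\theta_j=\theta^{Q^j}$. Let $p_j$ be the point of $B_j$ with $y_{j+1}=\theta_jy_j$. Frobenius sends $p_j$ to $p_{j+1}$. Hence the blow-up $X$ of $Y$ at $p_0,\ldots,p_5$ is a smooth projective surface over $F_Q$, with the same rational points as $Y$.

Let $H$ be the pullback of $B$ to $X$, and let $\Gamma=\Gamma_0+\cdots+\Gamma_5$ be its strict transform. Then $H-\Gamma$ is the sum of the six exceptional curves, so $K_X=-\Gamma$ is a canonical divisor. We have $H\cdot\Gamma_j=1$ and $\Gamma\cdot\Gamma_j=0$. Therefore
\begin{equation}
H^2=H\cdot\Gamma=6,\qquad \Gamma^2=0. \label{intersections}
\end{equation}
The curve $\Gamma$ is irreducible over $F_Q$ and has no rational point. Put
\[
M=H+r\Gamma,\qquad V=H^0(X,2M).
\]
Here and below, spaces of sections and their dimensions are taken over $F_Q$.

For each rational point $P$, choose a basis vector $\varepsilon_P$, defined over $F_Q$, of the fiber of $\cO_X(M)$ at $P$. We evaluate sections of $\cO_X(M)$ in the basis $\varepsilon_P$, and sections of $\cO_X(2M)$ in the basis $\varepsilon_P^2$. A \textit{dependency of size} $w\geq1$ is a relation
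\begin{equation}
\sum_{i=1}^{w}v_i\,s(P_i)=0\quad\mbox{for all }s\in V, \label{dependency}
\end{equation}
where the $P_i$ are distinct rational points and $v_i\in F_Q\setminus\{0\}$.

The construction depends on two properties of such relations. They cannot be too short, and the coefficients of those of size $d$ obey a multiplicative constraint.

\stmt{Theorem}{Dependencies} The space $V$ has dimension $2d-5$. For any choice of the vectors $\varepsilon_P$:
\begin{enumerate}
\item every dependency has size at least $d$;
\item in a dependency of size $d$, the product $v_1\cdots v_d$ is a square in $F_Q$.
\end{enumerate}

\smallskip

For example, let $d=12$, and take $\varepsilon_P$ to be the value of the coordinate $z$. Then~(\ref{dependency}) is the system
\[
\sum_i v_i=\sum_i v_ix_i=\sum_i v_ix_i^2=\sum_i v_ix_i^{Q+1}=0
\]
in distinct roots $x_i$ of $x^{Q^2-Q+1}=1$.

Theorem~\ref{Dependencies} is proved in Section IV. We now use it to define the codes. Let $q$ be an odd prime power and let $Q=q^m>d$ with $m$ even. Fix a nonsquare $\nu\in F_Q$ and put
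\[
U=\nu F_{q^{m/2}}.
\]
Every element of $F_{q^{m/2}}$ is a square in $F_Q$. Hence all elements of $F_q$ are squares in $F_Q$, and all nonzero elements of $U$ are nonsquares. Let $\psi:F_Q\to F_q^{m/2}$ be an $F_q$-linear map with kernel $U$.

Fix a rational point $P_0$. Among the linear forms on $\mathbb{P}^6$ that are defined over $F_Q$ and vanish at $P_0$, a fraction $1/Q$ vanish at any other given rational point. So one of them, say $\lambda$, is nonzero at no fewer than
\[
n=(Q^2-Q)(1-1/Q)=(Q-1)^2
\]
rational points of $Y$. We take $n$ such points $P_1,\ldots,P_n$ as \textit{locators}.

Let $\gamma$ be a section of $\cO_X(\Gamma)$ with divisor $\Gamma$. It vanishes at no rational point. Thus the section $a=\lambda\gamma^r$ of $\cO_X(M)$ vanishes at $P_0$ and at no locator. For $i\geq1$ we take $\varepsilon_{P_i}$ to be the value of $a$, so that $a(P_i)=1$. The vector $\varepsilon_{P_0}$ is arbitrary.

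The section $(z\gamma^r)^2\in V$ does not vanish at $P_0$. Therefore $V$ has a basis $s_0=a^2,s_1,\ldots,s_{2d-7},s_*$ with
\begin{equation}
s_0(P_0)=\cdots=s_{2d-7}(P_0)=0,\qquad s_*(P_0)=1. \label{basis}
\end{equation}
Our code $\mathcal{C}\subseteq F_q^n$ has the parity check matrix
\begin{equation}
\left(
\begin{array}{ccc}
1&\ldots&1\\
s_1(P_1)&\ldots&s_1(P_n)\\
\vdots&&\vdots\\
s_{2d-7}(P_1)&\ldots&s_{2d-7}(P_n)\\
\psi(s_*(P_1))&\ldots&\psi(s_*(P_n))
\end{array}
\right). \label{matrix}
\end{equation}
The first row lists the values of $s_0$ and is a single check over $F_q$. Each of the next $2d-7$ rows stands for $m$ checks over $F_q$, and the last row stands for $m/2$ checks.

\stmt{Theorem}{Codes} Let $q$ be an odd prime power, let $12$ divide $d$, and let $m$ be even with $q^m>d$. Then $\mathcal{C}$ has length $(q^m-1)^2$, redundancy at most $(2d-13/2)m+1$, and distance at least $d$.

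\pf The redundancy is at most $1+(2d-7)m+m/2$, as claimed. Suppose that $(\xi_1,\ldots,\xi_n)\in\mathcal{C}$ has weight $w$ with $1\leq w\leq d-1$. Put
\[
u=\sum_{i=1}^n\xi_i\,s_*(P_i).
\]
The last row of~(\ref{matrix}) says that $u\in U$. By~(\ref{basis}) and the other rows, the equation
\begin{equation}
\sum_{i=1}^n\xi_i\,s(P_i)-u\,s(P_0)=0 \label{extended}
\end{equation}
holds for every $s$ in our basis, and hence for every $s\in V$.

If $u=0$, then~(\ref{extended}) is a dependency of size $w<d$, contrary to the first part of Theorem~\ref{Dependencies}. So $u\neq0$, and~(\ref{extended}) is a dependency of size $w+1\leq d$. Its size must then equal $d$. By the second part of Theorem~\ref{Dependencies},
\[
-u\prod_{i:\,\xi_i\neq0}\xi_i
\]
is a square in $F_Q$. Since $-1$ and the symbols $\xi_i$ lie in $F_q$, they are squares, and so $u$ is a square. But $U$ contains no nonzero square. \epf

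\stmt{Lemma}{Asymptotics} Let $q$ be an odd prime power and let $12$ divide $d$. For all large $n$ there is a linear $q$-ary code of length $n$, distance at least $d$, and redundancy at most $(d-13/4)\log_q n+O_{q,d}(1)$.

\pf Take the least even $m$ with $q^m>d$ and $(q^m-1)^2\geq n$. Then $2m\leq\log_q n+O_{q,d}(1)$. Keep any $n$ columns of~(\ref{matrix}). By Theorem~\ref{Codes}, the resulting code has distance at least $d$ and redundancy at most $(d-13/4)\cdot2m+1$. \epf

Given any $q\geq2$, choose an odd prime $q'\geq q$. Lemmas~\ref{Alphabet} and~\ref{Asymptotics} give
\[
\frac{A(q,n,d)}{q^n}\geq\frac{A(q',n,d)}{(q')^n}=\Omega_{q,d}\left(n^{-(d-13/4)}\right).
\]
This proves Theorem~\ref{Main}. \epf

\section{Short dependencies}

We show that the points of a short dependency lie on one curve that is irreducible over $F_Q$, and then apply duality on that curve. The curve may be singular, and it may split over the algebraic closure. We therefore need the standard theorems on curves in the following form (\cite[III.7 and V.1]{Hartshorne}; see \cite[Chapters 6, 7 and 9]{Liu} for ground fields that are not algebraically closed).

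\stmt{Lemma}{Duality} Let $C$ be a nonzero effective divisor on $X$, defined over $F_Q$, and put $\omega_C=\cO_C(K_X+C)$. For every coherent sheaf $\mathcal{F}$ on $C$, the space $H^1(C,\mathcal{F})$ is dual to $\mathrm{Hom}(\mathcal{F},\omega_C)$. For every divisor $N$ on $X$,
\begin{equation}
\chi(\cO_C(N))=N\cdot C-\tfrac12(K_X+C)\cdot C, \label{RR}
\end{equation}
where $\chi=h^0-h^1$.

\smallskip

We first count sections.

\stmt{Lemma}{Sections} For $b\geq1$ and $i\geq0$,
\begin{align*}
h^0(X,bH+i\Gamma)&=3b^2+3b+1+6bi,\\
h^1(X,bH+i\Gamma)&=0.
\end{align*}

\pf For $i=0$ these are the values on $Y$, since pulling a line bundle back to the blow-up does not change its cohomology. Let $i\geq1$ and $N=bH+i\Gamma$. The bundle $\cO_\Gamma(-N)$ has degree $-b<0$ on every component $\Gamma_j$ of the reduced curve $\Gamma$, so it has no nonzero section. Also $\omega_\Gamma=\cO_\Gamma$. Lemma~\ref{Duality} gives $h^1(\cO_\Gamma(N))=0$ and $h^0(\cO_\Gamma(N))=6b$. The claim follows by induction on $i$ from the exact sequence
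\[
0\to\cO_X(N-\Gamma)\to\cO_X(N)\to\cO_\Gamma(N)\to0 .
\]
\epf

In particular,
\begin{equation}
\begin{aligned}
h^0(X,M)&=7+6r=d/2+1,\\
\dim V&=19+24r=2d-5.
\end{aligned} \label{dimensions}
\end{equation}

By a \textit{prime divisor} we mean a reduced curve that is defined and irreducible over $F_Q$. The next lemma uses both the rotation of the hexagon by Frobenius and the choice of $\theta$.

\stmt{Lemma}{Meets} Let $C\neq\Gamma$ be a prime divisor on $X$ with $H\cdot C<6(Q-1)$. Then $\Gamma\cdot C\geq6$.

\pf Frobenius preserves $C$ and permutes the $\Gamma_j$ cyclically. Hence $\Gamma\cdot C=6\,\Gamma_0\cdot C$. As $C$ and $\Gamma$ have no common component, it suffices to show that they meet.

Suppose that they are disjoint. Every exceptional curve meets $\Gamma$, so $C$ is the strict transform of a curve $C'$ on $Y$. This curve meets $B$ only at the points $p_j$. By the same symmetry, the number $\ell=C'\cdot B_j$ does not depend on $j$. Since $6\ell=\deg C'=H\cdot C$, we have $1\leq\ell<Q-1$.

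The divisors $C'$ and $\ell B$ have the same intersection number with each $B_j$. Thus, over the algebraic closure, $C'$ is the divisor of a section $G$ of $\cO_Y(\ell)$. The restriction of $G$ to $B_j$ is a binary form of degree $\ell$ whose only zero is $p_j$. Therefore
\[
G|_{B_j}=c_j\,(y_{j+1}-\theta_jy_j)^\ell,\qquad c_j\neq0 .
\]
At the common point of $B_{j-1}$ and $B_j$, only the coordinate $y_j$ is nonzero. Computing $G/y_j^\ell$ at this point from both lines gives
\[
c_{j-1}=c_j(-\theta_j)^\ell .
\]
The product of these six equations is $(\theta_0\cdots\theta_5)^\ell=1$. However,
\[
\theta_0\cdots\theta_5=\theta^{(Q^6-1)/(Q-1)}
\]
has order $Q-1>\ell$. This is a contradiction. \epf

\stmt{Lemma}{Prime} The divisor of any nonzero section in $H^0(X,M)$ has the form $C+e\Gamma$, where $e\geq0$ and $C$ is a prime divisor.

\pf Write the divisor as $e\Gamma+C_1+\cdots+C_t$, where the $C_i\neq\Gamma$ are prime divisors, possibly repeated. The divisor $H$ is the pullback of a hyperplane section, so it has nonnegative intersection with every curve. Hence
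\[
H\cdot C_i\leq H\cdot M=6(r+1)<6(Q-1).
\]
By Lemma~\ref{Meets}, $\Gamma\cdot C_i\geq6$ for each $i$. By~(\ref{intersections}), these numbers add up to $\Gamma\cdot M=6$. Thus $t=1$. \epf

We can now prove Theorem~\ref{Dependencies}.

\pf The dimension of $V$ is given by~(\ref{dimensions}). Consider a dependency~(\ref{dependency}) of size $w\leq d$. We must show that $w=d$ and that $v_1\cdots v_d$ is a square. Equip $F_Q^w$ with the nondegenerate symmetric form
\begin{equation}
\langle f,g\rangle=\sum_{i=1}^w v_if_ig_i . \label{form}
\end{equation}

\textit{The points lie on a prime divisor.} The product of two sections in $H^0(X,M)$ belongs to $V$. By~(\ref{dependency}), evaluation at $P_1,\ldots,P_w$ maps $H^0(X,M)$ onto a totally isotropic subspace for~(\ref{form}). Such a subspace has dimension at most $w/2\leq d/2$, whereas $h^0(X,M)=d/2+1$. So some nonzero section vanishes at all the $P_i$. By Lemma~\ref{Prime}, its divisor is $C+e\Gamma$ with $C$ prime. Since $\Gamma$ has no rational point, all the $P_i$ lie on $C$.

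We have $C\sim M-e\Gamma$. Using~(\ref{intersections}), we obtain
\begin{align}
(2M-K_X-C)\cdot C&=(M+(e+1)\Gamma)\cdot(M-e\Gamma)\nonumber\\
&=M^2+M\cdot\Gamma\nonumber\\
&=(6+12r)+6=d. \label{degree}
\end{align}
Also $2M-C\sim H+(r+e)\Gamma$, so $h^1(X,2M-C)=0$ by Lemma~\ref{Sections}. Hence every section of $\cO_C(2M)$ extends to $X$, and
\begin{equation}
\sum_{i=1}^w v_i\,s(P_i)=0\quad\mbox{for all }s\in H^0(\cO_C(2M)). \label{on_curve}
\end{equation}

\textit{The size is $d$.} Let $\cI\subset\cO_C$ be the ideal sheaf of the reduced set $\{P_1,\ldots,P_w\}$. The quotient of $\cO_C(2M)$ by $\cI(2M)$ is supported on this set, and its space of sections is $F_Q^w$. By~(\ref{on_curve}), the evaluation map $H^0(\cO_C(2M))\to F_Q^w$ is not onto. Therefore $H^1(C,\cI(2M))\neq0$, and Lemma~\ref{Duality} provides a nonzero homomorphism
\[
\varphi:\cI(2M)\to\omega_C .
\]
As a scheme over $F_Q$, the curve $C$ is integral, and both sheaves are torsion-free of rank one. Thus $\varphi$ is injective, and its cokernel has finite support. By~(\ref{RR}) and~(\ref{degree}), the space of sections of the cokernel has dimension
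\[
\chi(\omega_C)-\bigl(\chi(\cO_C(2M))-w\bigr)=w-d .
\]
This number is nonnegative, so $w=d$. Moreover, the cokernel vanishes, and $\varphi$ is an isomorphism.

\smallskip

\textit{The product is a square.} Let $W\subseteq F_Q^d$ be the image of $H^0(\cO_C(M))$ under evaluation at $P_1,\ldots,P_d$. By~(\ref{on_curve}), $W$ is totally isotropic. The kernel of this evaluation map is $H^0(\cI(M))$. Twisting $\varphi$ gives $\cI(M)\cong\omega_C(-M)$, so by Lemma~\ref{Duality} the kernel has dimension $h^1(\cO_C(M))$. Consequently,
\[
\dim W=\chi(\cO_C(M))=\tfrac12(2M-K_X-C)\cdot C=d/2 .
\]
Extend a basis of $W$ to a basis of $F_Q^d$. In this basis the form~(\ref{form}) has the matrix
\[
\left(\begin{array}{cc}0&R\\R^{\top}&S\end{array}\right)
\]
with square blocks of order $d/2$. Its determinant is $(-1)^{d/2}(\det R)^2$, which is a square because $d/2$ is even. In the standard basis the determinant is $v_1\cdots v_d$. A change of basis multiplies the determinant by a nonzero square, so $v_1\cdots v_d$ is a square. \epf

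\section{Conclusion}

For every alphabet and every distance divisible by $12$, we have lowered the upper bound $d-3$ on the redundancy coefficient to $d-13/4$. The first part of Theorem~\ref{Dependencies} alone gives $d-3$. The second part halves one check over $F_Q$, which saves the remaining $1/4$.

The divisibility condition has two sources. Frobenius rotates the hexagon, which makes all intersection numbers in~(\ref{intersections}) multiples of $6$. The argument about squares also requires the checks to be sections of the square of a line bundle. We have not proved a bound below $d-3$ for other distances, and for even $q$ the codes of Theorem~\ref{Main} need not be linear.

The gap to the Hamming bound in~(\ref{classical}) is still linear in $d$. In particular, we do not know whether $d-\sup_q c(q,d)$ is unbounded.

\end{document}
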